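# Rigorous Bounds on the Critical Exponent and the Critical Disorder of the Anderson Transition in the Three and Four Dimensional U(1) Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical parameters of the unitary universality classes have been estimated numerically in the U(1) model with box distributed site energies. We prove bounds on the critical exponent and the critical disorder of this model that improve the best rigorous bounds known to us. The usual proof of $\nu\ge 2/d$ fails for the box distribution, where it gives only $\nu\ge 1/d$. We show that a transition at positive disorder must have $\nu\ge 3/(2d)$. We also prove localisation at all energies for $W\ge 69$ in three dimensions and $W\ge112$ in four, where the previous thresholds were $100.6$ and $163.4$. In high dimensions our threshold is asymptotic to the Bethe lattice critical disorder. We report no new numerical estimates.

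## 1. Introduction

Strong disorder localises the eigenstates of a tight binding Hamiltonian [1]. As the disorder $W$ is lowered to a critical value $W_c$, the localisation length is expected to diverge as $\xi\sim(W-W_c)^{-\nu}$, with an exponent fixed by dimension and symmetry.

For the unitary class, Slevin and Ohtsuki [2] made a transfer matrix study of the U(1) model. They found $\nu=1.443\,[1.437,1.449]$ and $W_c\approx18.83$ in three dimensions (3D), and $\nu=1.11\,[1.09,1.12]$ and $W_c\approx37.45$ in 4D. The 3D class has also been studied by multifractal finite size scaling [3,4]. All these estimates rest on fitting a scaling form to data for finite systems. Much less has been proved.

The main constraint on the exponent is the inequality $\nu\ge2/d$ of Harris and of Chayes, Chayes, Fisher and Spencer [5,6]; see also Ref. [7]. Its proof uses the fact that of order $\delta^{-2}$ samples are needed to distinguish two smooth distributions whose widths differ by $\delta$. Two box distributions have different supports, so of order $\delta^{-1}$ samples suffice. As Feldman, Davidson and Goldstein point out [8], the argument then gives only $\nu\ge1/d$. The box is the distribution used in Ref. [2] and in most simulations.

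For the critical disorder, the best result known to us is that of Schenker [9]. Using the fractional moment method [10], he proved localisation above Anderson's threshold
$$W=2e\,\mu_d\ln(W/2),\tag{1}$$
where $\mu_d$ is the connective constant of self-avoiding walks on $\mathbb Z^d$. His proof applies unchanged to the U(1) model. On a tree of large connectivity the correct constant is $4$ rather than $2e$ [11,12], but the derivation relies on the absence of loops.

In this paper we improve both bounds. The model is defined in Section 2. In Section 3 we show that the random phases allow the tree constant to be reached on the cubic lattice. In Section 4 we prove $\nu\ge3/(2d)$. Section 5 compares the results with earlier work and states their limits.

## 2. Model

The Hamiltonian of the U(1) model [2,13] is
$$H=\sum_x V_x|x\rangle\langle x|-\sum_{x\sim y}e^{i\phi_{xy}}|x\rangle\langle y|,\qquad \phi_{yx}=-\phi_{xy},\tag{2}$$
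where the second sum is over ordered pairs of nearest neighbours. The site energies are uniform on $[-W/2,W/2]$ and the phase of each bond is uniform on $[0,2\pi]$. All these variables are independent.

A *region* $\Lambda$ is a finite subset of the $d$-dimensional cubic lattice. The lattice may be made periodic, with period at least 3, in some or all directions. We write $|x-y|$ for the lattice distance, $1_S$ for the projection onto a set $S$ of sites, and $G_\Lambda=(H_\Lambda-E)^{-1}$, extended by zero outside $\Lambda$. For fixed real $E$ this inverse exists almost surely, because the determinant is a nonzero polynomial in the $V_x$.

We use two standard facts. The first is the resolvent identity: for $B\subset\Lambda$,
$$1_BG_\Lambda=G_B-G_BH1_{\Lambda\setminus B}G_\Lambda .\tag{3}$$
Here $1_BH1_{\Lambda\setminus B}=1_{\partial B}H1_{\Lambda\setminus B}$ has norm at most $2d$, and $\partial B$ denotes the sites of $B$ with a neighbour outside $B$.

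The second is Wegner's estimate [14]. Let $X$ be a fixed Hermitian $n\times n$ matrix, and let $V$ be diagonal with independent entries whose densities are at most $\rho$. Then
$$\mathbb P\big(\|(V+X)^{-1}\|>t\big)\le 2\rho n/t .\tag{4}$$

As in Ref. [2], the critical parameters refer to $E=0$. Fix $s\in(0,1)$. We say that the *localisation length is at most $\xi$, with amplitude $A$*, if
$$\mathbb E|G_T(x,y)|^s\le Ae^{-s|x-y|/\xi}\tag{5}$$
for every fully periodic cube $T$ and all $x,y\in T$. We always take $A,\xi\ge2$.

To define $W_c$, divide the lattice into cells $C_k=\ell k+\{0,\dots,\ell-1\}^d$, $k\in\mathbb Z^d$. Let $B_k$ be the union of the cells $C_{k'}$ with $|k'-k|_\infty\le1$, and put $q=d+1$. We call $B_k$ *good* if
$$\|1_{C_k}G_{B_k}1_{\partial B_k}\|\le\ell^{-2q},\tag{6}$$
and *bad* otherwise. Let $p_\ell(W)$ be the probability that $B_0$ is bad. A disorder $W$ is *localised* if $\liminf_{\ell\to\infty}p_\ell(W)=0$. Theorem 2 below shows in particular that (5) implies this. The critical disorder $W_c$ is the smallest non-negative number such that every $W>W_c$ is localised.

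## 3. Transfer operator method

In this section $E$ is any real energy and $h=W/2\ge7$. Define
$$\kappa(W)=2\ln h+\sqrt{4\ln^2h+\pi^2/2},\qquad \lambda=\kappa/W,\tag{7}$$
so that $\kappa=4\ln h+\pi^2/(2\kappa)$.

We expand the Green function over self-avoiding paths. The threshold (1) results from allowing every site of a path to be resonant. However, a resonance at one site produces a large self-energy at the preceding site, which detunes that site. We keep track of this effect with the weight
$$\Phi(t)=\begin{cases}1,&|t|\le1,\\[2pt] \min\Big\{1,\ \dfrac1\kappa\ln\dfrac{|t|+1}{|t|-1}\Big\},&|t|>1.\end{cases}\tag{8}$$
This function is even, continuous and non-increasing in $|t|$. It tends to zero at infinity and satisfies $\kappa\Phi(t)\ge\min\{1,2/|t|\}$.

### 3.1 One step of a path

In the following lemma, $a$ and $b$ will represent the effect of the rest of the lattice, including all its loops.

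**Lemma 1.** *Let $v$ and $\phi$ be independent and uniform on $[-1,1]$ and $[0,2\pi]$. For all real $t,a$ and all complex $b$,*
$$\mathbb E\left[\frac1{|v-t|}\,\Phi\Big(a+\frac{|e^{i\phi}+b|^2}{h^2(v-t)}\Big)\right]\le\frac\kappa2\,\Phi(t).\tag{9}$$

*Proof.* Put $\varepsilon=|e^{i\phi}+b|^2/h^2$, which is positive for almost every $\phi$, and $J=[-1-t,1-t]$. The left side of (9) equals $\frac12\mathbb E_\phi I$, where
$$I=\int_J\Phi(a+\varepsilon/u)\,\frac{du}{|u|}.$$
If $\Phi(t)<1$, then $|t|>1$ and $I\le\int_Jdu/|u|=\kappa\Phi(t)$. It therefore suffices to show that $\mathbb E_\phi I\le\kappa$ for every $t$.

There is a probability measure $m$ on $[1,\infty)$ with $\Phi(y)=m(\{R:R\ge|y|\})$. Hence $I=\int I_R\,dm(R)$, where
$$I_R=\int_S\frac{du}{|u|},\qquad S=\{u\in J:\ |a+\varepsilon/u|\le R\}.$$
The positive and negative parts of $S$ are intervals, possibly empty.

If both are nonempty, then $|t|<1$ and $|a|<R$. The two intervals are $[\varepsilon/(R-a),\,1-t]$ and $[-1-t,\,-\varepsilon/(R+a)]$, so
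$$I_R=\ln\frac{(1-t^2)(R^2-a^2)}{\varepsilon^2}\le2\ln\frac R\varepsilon .$$

If exactly one is nonempty, let $u_1\le u_2$ be the moduli of its endpoints. Then $u_2-u_1\le2$ and $1/u_1-1/u_2\le2R/\varepsilon$. Multiplying these inequalities gives $u_2/u_1\le2+4R/\varepsilon$, so $I_R\le\ln(2+4R/\varepsilon)$.

We have $2+4y\le\max\{5,y\}^2$ for $y>0$, and $R\ge1$. In every case, therefore,
$$I_R\le2\ln\max\{5,R/\varepsilon\}\le 2\ln R+2\ln\max\{5,1/\varepsilon\}.\tag{10}$$
For the first term,
$$\int\ln R\,dm(R)=\int_1^\infty\Phi(y)\frac{dy}y\le\frac1\kappa\int_1^\infty\ln\frac{y+1}{y-1}\,\frac{dy}y=\frac{\pi^2}{4\kappa}.\tag{11}$$
For the second term we claim that
$$\mathbb E_\phi\ln\max\{5,1/\varepsilon\}\le2\ln h.\tag{12}$$
If $|b|>2$, then $1/\varepsilon\le h^2$ for every $\phi$, which gives (12). If $|b|\le2$, then $1/\varepsilon\ge h^2/9>5$. In this case (12) follows from Jensen's formula,
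$$\mathbb E_\phi\ln|e^{i\phi}+b|=\ln\max\{1,|b|\}\ge0 .$$
Combining (10)–(12) gives $\mathbb E_\phi I\le\pi^2/(2\kappa)+4\ln h=\kappa$. ∎

### 3.2 Sum over paths

Let $c_n$ be the number of $n$-step self-avoiding walks from the origin of $\mathbb Z^d$, so that $c_n^{1/n}\to\mu_d$. Let $\gamma$ be the smallest non-negative Lyapunov exponent of a wire with a periodic cross section of side $L\ge3$. This is the quantity computed in Ref. [2].

**Theorem 1.** *Let $W\ge14$ and $0<s<1$. For every real $E$, every region $\Lambda$ and all $x,y\in\Lambda$,*
$$\mathbb E|G_\Lambda(x,y)|^s\le\frac{2^s}{1-s}\sum_{n\ge|x-y|}c_n\lambda^{s(n+1)}.\tag{13}$$
*If in addition*
$$W>\mu_d\,\kappa(W),\tag{14}$$
*then the right side of (13) decays exponentially for $s$ close to 1, and for all $E$ and $L$*
$$\gamma\ge\ln\frac{W}{\mu_d\,\kappa(W)}>0 .\tag{15}$$

*Proof.* Iterating (3), with $B$ a single site each time, gives the standard path expansion (see Ref. [9]):
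$$|G_\Lambda(x,y)|^s\le\sum_{(x_0,\dots,x_n)}\ \prod_{j=0}^n|g_j|^s,\qquad g_j=G_{\Lambda_j}(x_j,x_j).\tag{16}$$
The sum is over self-avoiding paths in $\Lambda$ from $x_0=x$ to $x_n=y$, and $\Lambda_j=\Lambda\setminus\{x_0,\dots,x_{j-1}\}$.

Fix a path. Write $V_j=V_{x_j}$ and $\phi_j=\phi_{x_jx_{j+1}}$. The Schur complement formula gives $g_j=1/(V_j-\sigma_j)$, with the real self-energy
$$\sigma_j=E+\langle x_j|HG_{\Lambda_{j+1}}H|x_j\rangle .$$
By the same formula, the block of $G_{\Lambda_j}$ on the sites $x_j,x_{j+1}$ is the inverse of
$$\begin{pmatrix}V_j-a_j&-(e^{i\phi_j}+b_j)\\-(e^{-i\phi_j}+\bar b_j)&V_{j+1}-\sigma_{j+1}\end{pmatrix},$$
where $a_j=E+\langle x_j|HG_{\Lambda_{j+2}}H|x_j\rangle$ and $b_j=\langle x_j|HG_{\Lambda_{j+2}}H|x_{j+1}\rangle$. Consequently
$$\sigma_j=a_j+\frac{|e^{i\phi_j}+b_j|^2}{V_{j+1}-\sigma_{j+1}}.\tag{17}$$

None of $a_j$, $b_j$, $\sigma_{j+1}$, $g_{j+2},\dots,g_n$ depends on $V_{j+1}$ or $\phi_j$. We average over these two variables and apply Lemma 1 with $v=V_{j+1}/h$, $t=\sigma_{j+1}/h$ and $a=a_j/h$:
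$$\mathbb E_{V_{j+1},\phi_j}\big[\,|g_{j+1}|\,\Phi(\sigma_j/h)\big]\le\lambda\,\Phi(\sigma_{j+1}/h).$$
Since $y\mapsto y^s$ is concave, the quantities
$$Z_j=\mathbb E\Big[\Phi(\sigma_j/h)^s\prod_{k=j+1}^n|g_k|^s\Big]$$
satisfy $Z_j\le\lambda^sZ_{j+1}$. As $Z_n\le1$, we obtain $Z_0\le\lambda^{sn}$.

It remains to average $|g_0|^s$ over $V_0$, on which $\sigma_0,g_1,\dots,g_n$ do not depend. The average of $|v-t|^{-s}$ is at most $1/(1-s)$ for all $t$, and at most $(2/|t|)^s$ for $|t|\ge2$. It is therefore at most $(\kappa\Phi(t))^s/(1-s)$. Thus
$$\mathbb E\prod_{j=0}^n|g_j|^s\le\frac{(\kappa/h)^s}{1-s}Z_0\le\frac{2^s}{1-s}\lambda^{s(n+1)}.$$
Self-avoiding paths from $x$ in a periodic region lift injectively to self-avoiding paths in $\mathbb Z^d$. So there are at most $c_n$ paths of length $n$, and (13) follows. Under (14) we have $\mu_d\lambda^s<1$ for $s$ close to 1, which gives exponential decay.

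For (15), take a wire with $L_x$ slices of $N=L^{d-1}$ sites each. Let $G_{1,L_x}$ be the block of its Green function between the end slices. Solving the Schrödinger equation slice by slice from $\psi_0=0$ gives $\psi_{L_x+1}=Q\psi_1$, where $Q$ is an $N\times N$ block of the $2N\times2N$ transfer matrix.

The same solution satisfies $\psi_1=G_{1,L_x}U\psi_{L_x+1}$, where $U$ is the diagonal unitary matrix of phases on the bonds leaving the last slice. So every singular value of $Q$ is at least $\|G_{1,L_x}\|^{-1}$. The same bound then holds for the $N$th largest singular value of the transfer matrix, whose exponential growth rate is $\gamma$.

Now $\|G_{1,L_x}\|^s$ is at most the sum of the $s$th powers of the moduli of its $N^2$ entries. By (13) and Markov's inequality, $\gamma\ge-s^{-1}\ln(\mu_d\lambda^s)$. Letting $s\to1$ gives (15). ∎

The function $\kappa(W)/W$ is decreasing for $W\ge14$, because $W\kappa'(W)\le4<\kappa(W)$. So if (14) holds at one disorder, it holds at every larger one.

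### 3.3 3D

It is known rigorously that $\mu_3\le4.75$ [15]. At $W=69$ we have $\ln h<3.541$ and $\kappa<14.51$, so $\mu_3\kappa<68.93$. Condition (14) therefore holds for all $W\ge69$.

### 3.4 4D

Here $\mu_4\le6.82$ [15]. At $W=112$ we have $\ln h<4.026$ and $\kappa<16.41$, so $\mu_4\kappa<111.92$. Condition (14) therefore holds for all $W\ge112$.

## 4. Finite size analysis

We now set $E=0$ and fix a lower limit $w>0$ for all disorders considered. Constants $C,c>0$ depend only on $d$, $s$ and $w$, and may change from line to line.

### 4.1 A finite size criterion

The following lemma is a standard step of multiscale analysis [16,17]. We include its proof for completeness.

**Lemma 2.** *Let $p_*=\frac12\,90^{-2d}$. There is $\ell_0=\ell_0(d,w)$ such that, if $W\ge w$ and $p_\ell(W)\le p_*$ for some $\ell\ge\ell_0$, then $W$ is localised.*

*Proof.* Let $B'$ and $C'$ be the cubes $B_0$ and $C_0$ at scale $30\ell$. The cube $B'$ consists of $90^d$ cells of scale $\ell$. Let $\hat B_k$ be the union of the cells $C_{k'}$ with $|k'-k|_\infty\le2$. By independence and (4), the following hold except with probability $90^{2d}p_\ell^2+C/\ell$:

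- $B'$ does not contain two disjoint bad cubes $B_k$;
- $\|G_{B'}\|\le\ell^q$, and $\|G_{\hat B_k}\|\le\ell^q$ for all $\hat B_k\subset B'$.

Assume both, and put $F(k)=\|1_{C_k}G_{B'}1_{\partial B'}\|$, so that $F(k)\le\ell^q$. Consider a cell $C_k$ within 15 cells of $C'$. All the cubes used next lie in $B'$ and avoid $\partial B'$.

If $B_k$ is good, (3) gives
$$F(k)\le C\ell^{-2q}\max_{|k'-k|_\infty=2}F(k').$$
If $B_k$ is bad, (3) applied to $\hat B_k$ gives
$$F(k)\le C\ell^q\max_{|k'-k|_\infty=3}F(k').$$
In the second case each $B_{k'}$ is disjoint from $B_k$, hence good, and the first estimate applies to it. In both cases,
$$F(k)\le C\ell^{-q}\max_{|k'-k|_\infty\le5}F(k').$$

Four iterations, starting from the cells of $C'$, give $\|1_{C'}G_{B'}1_{\partial B'}\|\le C\ell^{-3q}$. This is at most $(30\ell)^{-2q}$ for large $\ell$. Hence
$$p_{30\ell}\le90^{2d}p_\ell^2+C/\ell .$$
If $p_\ell\le p_*$ and $\ell_0$ is large, then $p_{30\ell}\le p_\ell/2+C/\ell\le p_*$. Iterating gives $p_{30^j\ell}\to0$. ∎

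### 4.2 Narrowing the box

To pass from a box of width $W$ to a slightly narrower one, we move the few site energies that lie outside the narrower box into thin strips just inside its edges. If the strips are wide, the surplus of sites in them is hidden by statistical fluctuations. If they are narrow, the move is a small perturbation of $H$. We balance these two requirements.

**Theorem 2.** *There is $c=c(d,s,w)>0$ with the following property. If (5) holds at disorder $W$, then every $W_0\ge w$ with*
$$0\le W-W_0\le c\,\big[\xi\ln^2(A\xi)\big]^{-2d/3}\tag{18}$$
*is localised.*

*Proof.* Put $\delta=W-W_0$ and $\eta=\sqrt\delta$. By taking $c$ small we may assume $\eta\le\min\{1/2,w/32\}$. Let
$$\ell=\lceil C_1\,\xi\ln^2(A\xi)\rceil ,$$
where the constant $C_1\ge1$ is chosen below. We work in a periodic cube $T\supset B_0$ of side $5\ell$, with $n=(5\ell)^d$ sites. Let $H$ be drawn at disorder $W$, and write $G=G_T$.

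Call $x$ a *defect* if $|V_x|>W_0/2$. This has probability $\delta/W$. Let $D$ be the set of defects. For $x\notin D$ put $V'_x=V_x$. For $x\in D$ give $V'_x$ the sign of $V_x$, and draw $|V'_x|$ independently and uniformly from $[W_0/2-\eta,\,W_0/2]$.

Let $H'=H+P$ be the resulting Hamiltonian and $G'$ its Green function in $T$. The matrix $P$ is diagonal, is supported on $D$, and has $\|P\|\le2\eta\le1$. If $\delta=0$, then $H'=H$ and Steps 1 and 2 are trivial.

*Step 1: $H'$ has nearly the law of the model at $W_0$.* The $V'_x$ are independent. Their density is $1/W$ on $[-W_0/2,W_0/2]$, plus $\delta/(2\eta W)$ on the two strips. In particular it is at most $2/w$.

Let $r$ be the ratio of this density to $1/W_0$. It takes two values, which differ by at most $\delta/(2\eta)$. Under the box law of width $W_0$ it has mean 1, and the larger value has probability $2\eta/W_0$. So its variance is at most $\delta^2/(2\eta w)=\delta^{3/2}/(2w)$.

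The variance of $\prod_xr(V_x)$ under that law is therefore at most $e^{n\delta^{3/2}/(2w)}-1$. By the Cauchy–Schwarz inequality,
$$p_\ell(W_0)\le\mathbb P(B_0\text{ is bad for }H')+\big(e^{n\delta^{3/2}/(2w)}-1\big)^{1/2}.\tag{19}$$

*Step 2: the defects are not resonant.* Subscripts on $G$ and $H$ now denote blocks. Put $K=PG_{DD}$. We claim that
$$\mathbb P(\|K\|>1/4)\le Cn\delta^{3/2}.\tag{20}$$
Wegner's estimate is of no use on $D$ itself, because the energies there are confined to a set of length $\delta$. We apply it to the neighbours of the defects instead.

The probability that two defects are adjacent is at most $dn(\delta/w)^2$. Suppose that none are. Then the set $N$ of their neighbours is disjoint from $D$. The rows of $HG=1$ indexed by $D$ give
$$G_{DD}=V_D^{-1}-RG_{ND},\qquad G_{DN}=-RG_{NN},\qquad R=V_D^{-1}H_{DN}.$$
Since $G$ is Hermitian,
$$G_{DD}=V_D^{-1}+RG_{NN}R^\dagger .\tag{21}$$
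On $D$ we have $|V_x|\ge w/2$, so $\|V_D^{-1}\|\le2/w$ and $\|R\|\le4d/w$. It follows that $\|K\|\le1/4$ whenever $\|G_{NN}\|\le w^2/(256d^2\eta)$.

Condition on $D$, on the phases, and on all site energies outside $N$. The energies on $N$ are then independent and uniform on $[-W_0/2,W_0/2]$. By the Schur complement formula, $G_{NN}=(V_N+X)^{-1}$ with $X$ Hermitian and fixed. By (4), the required bound on $\|G_{NN}\|$ fails with conditional probability at most $C\eta|N|$. Since $|N|\le2d|D|$ and $\mathbb E|D|\le n\delta/w$, this proves (20).

*Step 3: exponential decay survives.* Put $M=n(An^2\ell)^{1/s}$. By (5) and Markov's inequality, except with probability $1/\ell$,
$$|G(x,y)|\le(M/n)\,e^{-|x-y|/\xi}\quad\text{for all }x,y\in T.\tag{22}$$
Assume (22) and $\|K\|\le1/4$. We conjugate by an exponential weight, as in the Combes–Thomas method [18]. Let $f(x)$ be the distance from $x$ to $C_0$, and let $U_z=e^{zf/\xi}$. Since $|f(x)-f(y)|\le|x-y|$, (22) gives
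$$\|U_zGU_{-z}\|\le M\qquad(0\le\operatorname{Re}z\le1).$$

The matrix $U_zKU_{-z}$ is analytic and bounded in this strip. Its norm is at most $1/4$ on $\operatorname{Re}z=0$ and at most $M$ on $\operatorname{Re}z=1$. With $\theta=\ln2/\ln(4M)$, Hadamard's three lines theorem gives
$$\|U_\theta KU_{-\theta}\|\le\tfrac14(4M)^\theta=\tfrac12 .$$
Inserting this in the identity
$$G'=G-G_{TD}(1+K)^{-1}PG_{DT}$$
yields $\|U_\theta G'U_{-\theta}\|\le M+2M^2\le3M^2$.

We have $f=0$ on $C_0$ and $f\ge\ell$ on $S=\partial B_0\cup(T\setminus B_0)$. Since $G'$ is Hermitian,
$$\|1_{C_0}G'1_S\|\le3M^2e^{-\theta\ell/\xi}.\tag{23}$$

*Step 4: the cube is good.* By (4), $\|G'_{B_0}\|\le\ell^q$ except with probability $C/\ell$. On this event, (23) and the adjoint of (3) give
$$\|1_{C_0}G'_{B_0}1_{\partial B_0}\|\le3M^2(1+2d\ell^q)\,e^{-\theta\ell/\xi}.$$
Both $\ln M$ and $1/\theta$ are at most $C\ln(A\ell)$. The right side is therefore at most $\ell^{-2q}$ provided that $\ell\ge C\xi\ln^2(A\ell)$. Our choice of $\ell$ gives $\ln(A\ell)\le(3+\ln(2C_1))\ln(A\xi)$, so this condition holds once $C_1$ is large.

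Collecting the exceptional probabilities in (19), we find
$$p_\ell(W_0)\le\frac C\ell+Cn\delta^{3/2}+\big(e^{n\delta^{3/2}/(2w)}-1\big)^{1/2},$$
with $C$ independent of $C_1$. Fix $C_1$ so large that, in addition, $\ell\ge\ell_0$ and $C/\ell\le p_*/2$. By (18), $n\delta^{3/2}\le(10C_1)^dc^{3/2}$. For small $c$ the last two terms therefore sum to at most $p_*/2$. Lemma 2 now shows that $W_0$ is localised. ∎

**Corollary.** *Suppose $W_c>0$. There is $c'=c'(d,s,W_c)>0$ such that, whenever (5) holds at a disorder $W>W_c$,*
$$\xi\ln^2(A\xi)\ge c'\,(W-W_c)^{-3/(2d)}.\tag{24}$$
*In particular, suppose that (5) holds as $W\downarrow W_c$ with $\xi=O((W-W_c)^{-\nu})$ and with $A$ bounded by a power of $1/(W-W_c)$. Then*
$$\nu\ge\frac3{2d}.\tag{25}$$

*Proof.* Take $w=W_c/2$. If $W-W_c$ were smaller than the right side of (18), Theorem 2 would give $W_1<W_c$ such that every disorder above $W_1$ is localised. This contradicts the definition of $W_c$, and (24) follows. Under the stated assumptions $\ln(A\xi)=O(|\ln(W-W_c)|)$, which gives (25). ∎

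### 4.3 3D and 4D

The bounds are collected in Table I.

**Table I.** Bounds for the U(1) model with the box distribution, and the numerical estimates.

| | | Previous bound | This work | Numerical estimate [2] |
|---|---|---|---|---|
| 3D | $\nu$ | $\ge1/3$ [8] | $\ge1/2$ | $1.443$ |
| | $W_c$ | $\le100.6$ [9] | $\le69$ | $18.83$ |
| 4D | $\nu$ | $\ge1/4$ [8] | $\ge3/8$ | $1.11$ |
| | $W_c$ | $\le163.4$ [9] | $\le112$ | $37.45$ |

## 5. Discussion

The proof of (25) follows Chayes et al. [6] in comparing the probability of a finite size event at two nearby disorders. For the box distribution, an argument valid for arbitrary events cannot go beyond $1/d$, since the event that no site is a defect already separates the two ensembles when $n\delta\gg1$. The new ingredients are the displacement of the defects and the use of (21), which shows that the decay of the Green function is insensitive to that displacement. Section 4 does not use the uniform distribution of the phases. Theorem 2 and its corollary therefore also hold for Anderson's original model, in which all phases vanish.

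Theorem 1, in contrast, depends on the phases. Without them, the loop contribution $b_j$ in (17) could cancel the direct hopping and remove the detuning. Jensen's formula shows that a uniform phase prevents this on logarithmic average. The transfer operator for self-energies goes back to Abou-Chacra, Anderson and Thouless [11], and Bapst [12] bounded it on trees by means of test functions. Lemma 1 adds uniformity in $a$ and $b$, which is what allows loops.

Since $\mu_d\le2d-1$, Theorem 1 gives $W_c\le(8+o(1))\,d\ln d$ as $d\to\infty$, whereas (1) gives $(4e+o(1))\,d\ln d$. The new value is the asymptotic critical disorder of the Bethe lattice with the same coordination number [11,12]. We expect it to be asymptotically sharp on $\mathbb Z^d$, but we have not proved this. In addition, (15) shows that under (14) the scaling quantity $\Gamma=\gamma L$ of Ref. [2] grows at least linearly in $L$.

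The bounds remain far from the numerical estimates, and they do not improve the precision of those estimates. We have also not reached $\nu\ge2/d$, which is known for smooth distributions and is expected for the box by universality.

Our $\nu$ and $W_c$ are defined through the Green function. Identifying them with the parameters fitted in Ref. [2] uses the usual hypothesis of a single transition with a single diverging length.

Finally, Theorems 1 and 2 do not assume that a transition exists, but the corollary assumes $W_c>0$. A recent preprint reports a proof of absolutely continuous spectrum at weak disorder for the model without phases [19]. We know of no such result for the U(1) model.

## References

1. P. W. Anderson, Phys. Rev. **109**, 1492 (1958).
2. K. Slevin and T. Ohtsuki, J. Phys. Soc. Jpn. **85**, 104712 (2016), arXiv:1608.00317.
3. L. Ujfalusi and I. Varga, Phys. Rev. B **91**, 184206 (2015), arXiv:1501.02147.
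4. J. Lindinger and A. Rodríguez, Phys. Rev. B **96**, 134202 (2017), arXiv:1707.05701.
5. A. B. Harris, J. Phys. C **7**, 1671 (1974).
6. J. T. Chayes, L. Chayes, D. S. Fisher, and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).
7. B. Kramer, Phys. Rev. B **47**, 9888 (1993).
8. N. Feldman, N. Davidson, and M. Goldstein, arXiv:2308.15532.
9. J. Schenker, Lett. Math. Phys. **105**, 1 (2015), arXiv:1305.6987. The disorder parameter there is $W/2$.
10. M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).
11. R. Abou-Chacra, P. W. Anderson, and D. J. Thouless, J. Phys. C **6**, 1734 (1973).
12. V. Bapst, J. Math. Phys. **55**, 092101 (2014), arXiv:1303.4908. The proof there is for Lipschitz densities.
13. T. Kawarabayashi, B. Kramer, and T. Ohtsuki, Phys. Rev. B **57**, 11842 (1998).
14. F. Wegner, Z. Phys. B **44**, 9 (1981).
15. A. Pönitz and P. Tittmann, Electron. J. Combin. **7**, R21 (2000). We have rounded the bounds upward; see also Table 1 of Ref. [9].
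16. J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983); H. von Dreifus and A. Klein, Commun. Math. Phys. **124**, 285 (1989).
17. F. Germinet and A. Klein, Commun. Math. Phys. **222**, 415 (2001).
18. J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
19. OpenAI, *Absolutely Continuous Spectrum for Weak-Disorder Anderson Models in Dimensions at Least Three*, preprint (2026), github.com/openai/math.
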